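\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\FV}{\mathsf{FV}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BCKQ}{\mathrm{BCKQ}}
\newcommand{\RWKQ}{\mathrm{RWKQ}}
\newcommand{\RWQ}{\mathrm{RWQ}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\delay}{{\triangleright}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Naive comprehension with distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that unrestricted comprehension is consistent over $\RWKQ$, the contraction-free first-order logic with involutive negation, distribution and the constant domain axiom, and hence over the relevant logic $\RWQ$. We also show that a set of single-conclusion structural rules can be consistently added to this theory if and only if its members are sound in infinite-valued \L ukasiewicz logic. The model is a heterogeneous algebra with one type for each finite set of variables.

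\medskip
\noindent{\em Math.~Subject Class.} 03B47, 03B50, 03E70, 03G15, 03G25.
\end{abstract}

\section{Introduction}

In the literature on the paradoxes, a standard way of keeping the unrestricted comprehension rules
\[
\frac{A[t/x],\Gamma\vdash\Delta}{t\in\{x:A\},\Gamma\vdash\Delta}
\qquad\qquad
\frac{\Gamma\vdash A[t/x],\Delta}{\Gamma\vdash t\in\{x:A\},\Delta}
\]
is to give up contraction. Grishin \cite{Grishin} proved by cut elimination that these rules are consistent over Gentzen's classical calculus without contraction (see also \cite{Cantini,Girard,Terui04}). However, removing contraction removes more than the law $(A\to(A\to B))\to(A\to B)$ on which Curry's paradox turns. It also removes the distribution laws
\begin{gather*}
A\wedge(B\vee C)\to(A\wedge B)\vee(A\wedge C),\\
\forall x(C\vee A)\to C\vee\forall xA\qquad(x\notin\FV(C)).
\end{gather*}
Restoring these laws gives the logic $\RWKQ$. Its version without weakening is $\RWQ$, the quantified relevant logic $\mathrm R$ minus contraction (cf.\ \cite{RestallThesis,Brady06}). Sequent and display calculi for such logics obtain distribution from a second structural connective which does contract \cite{Belnap}, so Grishin's argument does not apply to them as it stands.

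The question whether comprehension is consistent over these logics has been approached from two sides. From below, Brady \cite{Brady06,Brady14} proved consistency, with a form of extensionality, over distributive logics with weaker conditionals. His results reach the M1-metacomplete logics, a class which does not contain $\RWQ$. From above, Skolem \cite{Skolem}, Chang \cite{Chang} and Fenstad \cite{Fenstad} proved the consistency of restricted comprehension schemes over infinite-valued \L ukasiewicz logic, which extends $\RWKQ$. White \cite{White} published a consistency proof for the full scheme, which would have answered the question, but Terui \cite{Terui14} found a gap in it (see also \cite{BH}). To our knowledge, no other proof has been given for $\RWKQ$ or $\RWQ$. There is little room above them: comprehension becomes trivial on adding $n$-contraction for any $n$ \cite{Moh}, or excluded middle \cite{Slaney}.

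In this paper we answer the question positively (Theorem \ref{thm:consistency}). We also determine which single-conclusion structural rules can be added: they are exactly those which are sound in \L ukasiewicz logic, and they can all be added at once (Theorem \ref{thm:classification}).

We describe our model in terms of the multi-type presentation of first-order logic by Balco, Greco, Kurz, Moshier, Palmigiano and Tzimoulis \cite{BGKMPT}, who build on Lawvere \cite{Lawvere} and Halmos \cite{Halmos}. There, each finite set of variables has its own algebra, quantifiers are adjoints of the maps which add a variable, and side conditions on variables turn into identities between types. Such a semantics is closed under quotients. We first build a model in which the logic holds exactly and comprehension holds up to an error of one unit. We then disregard uniformly bounded errors. This identification does not respect the infinite meets which interpret $\forall$ in the first model. It is nevertheless a congruence of the heterogeneous algebra, and so all the quantifier laws survive it.

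Two further ingredients have antecedents elsewhere. Solving a circular definition by delaying it one step is familiar from revision theory \cite{GB}, guarded recursion \cite{Nakano} and step-indexing \cite{AM}. Allowing each derivation a constant overhead is in the spirit of resource-sensitive realizability \cite{DLH}. What we add is an algebra of truth values in which the two devices work together with distribution and an involutive negation.

Section \ref{sec:prel} fixes the logics and the rules under consideration. Section \ref{sec:paths} introduces the algebra of truth values, and Section \ref{sec:multi} the heterogeneous algebra built from it. Section \ref{sec:member} interprets membership. Section \ref{sec:prop} proves soundness, consistency, conservativity and the classification of structural rules. Section \ref{sec:concl} discusses the limits of the construction.

\section{Preliminaries on naive comprehension}\label{sec:prel}

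\paragraph{Language.}
Let $\Sigma$ be a relational signature, possibly empty, and let $U\notin\Sigma$ be a unary predicate for urelements. These symbols matter only for conservativity. The terms and formulas of $\mathcal L$ are given by
\begin{align*}
t&::=x\mid\{x:A\},\\
A&::=R(\overline t)\mid U(t)\mid t=t\mid t\in t\mid\bot\\
&\qquad\mid A\wedge A\mid A\vee A\mid A\circ A\mid A\to A\mid\forall xA\mid\exists xA,
\end{align*}
where $R\in\Sigma$. We put $\neg A:=A\to\bot$, $\top:=\neg\bot$ and $A\leftrightarrow B:=(A\to B)\wedge(B\to A)$. Powers are defined by $A^0:=\top$ and $A^{i+1}:=A^i\circ A$.

\paragraph{Substitution.}
The variable $x$ is bound in $\{x:A\}$. Expressions differing only in the names of bound variables are identified, and substitution avoids capture. We write $\FV(E)$ for the set of free variables of $E$, and $F,F'$ for finite sets of variables.

\paragraph{Axiomatic systems.}
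The logic $\BCKQ$ (intuitionistic affine logic) has the rules of modus ponens, adjunction and generalization, and the following axioms:
\begin{enumerate}
\item $A\to A$, \ $(A\to B)\to((B\to C)\to(A\to C))$,\\
$A\to((A\to B)\to B)$, \ $A\to(B\to A)$;
\item $A\wedge B\to A$, \ $A\wedge B\to B$, \ $(A\to B)\wedge(A\to C)\to(A\to B\wedge C)$;
\item $A\to A\vee B$, \ $B\to A\vee B$, \ $(A\to C)\wedge(B\to C)\to(A\vee B\to C)$;
\item $A\to(B\to A\circ B)$, \ $(A\to(B\to C))\to(A\circ B\to C)$, \ $\bot\to A$;
\item $\forall xA\to A[t/x]$, \ $A[t/x]\to\exists xA$, and, for $x\notin\FV(C)$,\\
$\forall x(C\to A)\to(C\to\forall xA)$, \ $\forall x(A\to C)\to(\exists xA\to C)$;
\item $t=t$, \ $s=t\to(A[s/x]\to A[t/x])$.
\end{enumerate}
The logic $\RWKQ$ has in addition:
\begin{enumerate}\setcounter{enumi}{6}
\item $\neg\neg A\to A$;
\item $A\wedge(B\vee C)\to(A\wedge B)\vee(A\wedge C)$;
\item $\forall x(C\vee A)\to C\vee\forall xA$ and $C\wedge\exists xA\to\exists x(C\wedge A)$, for $x\notin\FV(C)$.
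\end{enumerate}
Grishin's logic corresponds to axioms 1--7, and $\RWQ$ is a sublogic of $\RWKQ$. The comprehension scheme $\Comp$ consists of all formulas
\[
t\in\{x:A\}\leftrightarrow A[t/x].
\]
There is no restriction on $t$ or $A$; in particular, both may contain parameters. The scheme yields $\exists y\forall x(x\in y\leftrightarrow A)$ for $y\notin\FV(A)$. A system is \emph{consistent} if it does not derive $\bot$. It then derives no formula together with its negation.

\paragraph{Flat rules.}
A \emph{flat formula} is built from metavariables $p_1,\ldots,p_m$ and $\top,\bot$ by means of $\wedge,\vee,\neg$. A \emph{flat sequent} has the form $A_1,\ldots,A_r\vdash B$, with $r\geq0$ and $A_i,B$ flat. It is read as the formula $A_1\circ\cdots\circ A_r\to B$, the empty product being $\top$. A \emph{flat rule} has finitely many flat sequents $S_1,\ldots,S_l$ as premises ($l\geq 0$) and a flat sequent $S_0$ as conclusion. Its instances arise by substituting arbitrary formulas for the metavariables. It is \emph{positive} if its formulas are built without $\neg$.

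Every single-conclusion structural rule is a positive flat rule: a context variable is represented by a metavariable standing for the product of the context, and an empty succedent by $\bot$. In the presence of axiom 7, multiple-conclusion structural rules are flat as well, since succedents can be negated and moved to the left.

For a real $u\geq0$ and $\overline a\in[0,u]^m$, evaluate flat formulas by reading $p_i$, $\top$, $\bot$, $\wedge$, $\vee$, $\neg$ as $a_i$, $u$, $0$, $\min$, $\max$, $u-(\cdot)$. The \emph{slack} of a flat sequent $S=(A_1,\ldots,A_r\vdash B)$ is
\[
S(\overline a,u):=\sum_{i=1}^r\bigl(u-A_i(\overline a,u)\bigr)-\bigl(u-B(\overline a,u)\bigr).
\]
Thus $S(\overline a,1)\geq0$ says that $S$ has value $1$ at $\overline a$ in the standard \L ukasiewicz algebra $[0,1]$. A flat rule is \emph{\L-sound} if $S_0(\overline a,1)\geq0$ for every $\overline a\in[0,1]^m$ such that $S_j(\overline a,1)\geq0$ for $1\leq j\leq l$.

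\section{Semantic analysis}\label{sec:paths}

An \emph{RWK-algebra} is a bounded distributive lattice with a commutative monoid operation $\circ$, whose unit is $\top$, and an operation $\to$ such that
\[
a\circ b\leq c\iff a\leq b\to c,\qquad\qquad(a\to\bot)\to\bot=a.
\]
These are the distributive involutive $\mathrm{FL}_{ew}$-algebras. They form a variety, and axioms 1--4, 7 and 8 always take the value $\top$ in them (cf.\ \cite{GJKO}). We need an RWK-algebra whose elements unfold in time, and change very little when they are delayed.

\begin{definition}
A \emph{path} is a function $f:\mathbb N\to\mathbb N$ with $f(0)=0$ and $f(n+1)-f(n)\in\{0,1\}$ for all $n$. The set $\PP$ of paths is ordered pointwise, and we put $\bot(n):=0$, $\top(n):=n$ and
\begin{align*}
(f\circ g)(n)&:=\max_{k\leq n}\bigl(f(k)+g(k)-k\bigr),\\
(f\to g)(n)&:=n-\max_{k\leq n}\bigl(f(k)-g(k)\bigr).
\end{align*}
\end{definition}

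One may think of $f(n)$ as a value in the \L ukasiewicz chain $\{0,\ldots,n\}$. A conditional then records the greatest amount by which its antecedent has so far exceeded its consequent.

\begin{prop}\label{prop:paths}
$\PP$ is an RWK-algebra. Every nonempty family of paths has a meet and a join, both computed pointwise, and $(\neg f)(n)=n-f(n)$. Moreover, for $r\geq0$,
\begin{equation}\label{eq:sequent}
n-(f_1\circ\cdots\circ f_r\to g)(n)=\max_{k\leq n}\Bigl(\bigl(k-g(k)\bigr)-\sum_{i=1}^r\bigl(k-f_i(k)\bigr)\Bigr).
\end{equation}
\end{prop}

\begin{proof}
An integer-valued function $f$ with $f(0)=0$ is a path iff both $f(n)$ and $n-f(n)$ are nondecreasing. Hence $\PP$ is closed under pointwise minima and maxima of nonempty families, and under $f\mapsto\top-f$. In particular, it is a distributive lattice with bounds $\bot$ and $\top$.

If $h$ is integer-valued, $h(0)=0$ and $h(k+1)\leq h(k)+1$ for all $k$, then $n\mapsto\max_{k\leq n}h(k)$ is a path. Taking $h=f+g-\top$ and $h=f-g$ shows that $\PP$ is closed under $\circ$ and $\to$. Since $f$ is nondecreasing, $(f\to\bot)(n)=n-f(n)$, so negation is an involution.

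For residuation, let $f,g,h$ be paths. Then
\begin{align*}
f\circ g\leq h
&\iff f(k)+g(k)-k\leq h(n)\quad\text{for all }k\leq n\\
&\iff f(k)+g(k)-k\leq h(k)\quad\text{for all }k\\
&\iff g(k)-h(k)\leq n-f(n)\quad\text{for all }k\leq n\\
&\iff f\leq g\to h.
\end{align*}
The second equivalence holds because $h$ is nondecreasing, and the third because $n-f(n)$ is.

Let $P_0:=\top$ and $P_{r+1}:=P_r\circ f_{r+1}$. We claim that
\begin{equation}\label{eq:product}
P_r(n)=\max_{k\leq n}\Bigl(k-\sum_{i=1}^r\bigl(k-f_i(k)\bigr)\Bigr).
\end{equation}
This is clear for $r=0$. If it holds for $r$, then
\[
P_{r+1}(n)=\max_{k\leq j\leq n}\Bigl(k-\sum_{i=1}^r\bigl(k-f_i(k)\bigr)-\bigl(j-f_{r+1}(j)\bigr)\Bigr).
\]
For fixed $k$ the maximum is attained at $j=k$, because $j-f_{r+1}(j)$ is nondecreasing. This proves \eqref{eq:product}. The operation $\circ$ is commutative by definition. The case $r=1$ of \eqref{eq:product} shows that $\top$ is its unit, and the symmetry of the case $r=3$ shows that it is associative.

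Finally, $n-(P_r\to g)(n)=\max_{j\leq n}(P_r(j)-g(j))$. Inserting \eqref{eq:product} gives a maximum over $k\leq j\leq n$. For fixed $k$ it is again attained at $j=k$, because $g$ is nondecreasing. This proves \eqref{eq:sequent}.
\end{proof}

We compare paths in two ways. We write $f\equiv_n g$ if $f(k)=g(k)$ for all $k\leq n$, and we put
\[
d(f,g):=\sup_n|f(n)-g(n)|\in\mathbb N\cup\{\infty\}.
\]
The \emph{delay} of $f$ is the path $\delay f$ with $(\delay f)(0)=0$ and $(\delay f)(n+1)=f(n)$.

\begin{lem}\label{lem:compare}
Let $\star\in\{\wedge,\vee,\circ,\to\}$, and let $(f_i)$ and $(f'_i)$ be families of paths over the same nonempty index set.
\begin{enumerate}
\item If $f\equiv_nf'$ and $g\equiv_ng'$, then $f\star g\equiv_nf'\star g'$. If $f_i\equiv_nf'_i$ for all $i$, then $\bigwedge f_i\equiv_n\bigwedge f'_i$ and $\bigvee f_i\equiv_n\bigvee f'_i$.
\item $d(f\star g,f'\star g')\leq d(f,f')+d(g,g')$. Both $d(\bigwedge f_i,\bigwedge f'_i)$ and $d(\bigvee f_i,\bigvee f'_i)$ are at most $\sup_id(f_i,f'_i)$.
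\item If $f\equiv_ng$, then $\delay f\equiv_{n+1}\delay g$. Moreover, $d(\delay f,f)\leq1$.
\end{enumerate}
\end{lem}

\begin{proof}
The value of each operation in item 1 at an argument $k$ depends only on the values of its inputs at arguments $\leq k$. Item 2 holds because changing each member of a family of numbers by at most $c$ changes its minimum and its maximum by at most $c$. Item 3 follows from the definition of $\delay$ and from $f(n+1)-f(n)\in\{0,1\}$.
\end{proof}

\begin{remark}\label{rem:obstacle}
No path satisfies $f=\neg f$, so Russell's sentence has no value in $\PP$. The delayed equation $f=\delay\neg f$ has the solution $f(n)=\lfloor n/2\rfloor$, which is at distance $1$ from its negation. This suggests identifying paths at finite distance. However, the paths $f_k(n)=\max(0,n-k)$ are all at finite distance from $\top$, while $\bigwedge_kf_k=\bot$. So the identification does not commute with quantifiers read as meets and joins of instances. This is the reason for passing to a multi-type setting.
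\end{remark}

\section{Multi-type semantics}\label{sec:multi}

The next definition adapts the heterogeneous algebras of \cite[Section 3]{BGKMPT} to $\RWKQ$. We list only the operations and conditions which we use.

\begin{definition}\label{def:het}
A \emph{heterogeneous RWK-algebra} consists of:
\begin{itemize}
\item an RWK-algebra $\mathbb A_F$ for every finite set $F$ of variables;
\item maps $(x):\mathbb A_F\to\mathbb A_{F\cup\{x\}}$ and $[x],\dia x:\mathbb A_{F\cup\{x\}}\to\mathbb A_F$, for $x\notin F$;
\item a map $(t_F):\mathbb A_F\to\mathbb A_{F'}$ for every family $t_F=(t_v)_{v\in F}$ of terms with free variables in $F'$.
\end{itemize}
The following conditions are required, for $a\in\mathbb A_F$ and $b\in\mathbb A_{F\cup\{x\}}$:
\begin{itemize}
\item[(a)] $(x)$ and $(t_F)$ are homomorphisms, $[x]$ preserves $\wedge$, and $\dia x$ preserves $\vee$;
\item[(b)] $[x](x)a=a=\dia x(x)a$ \ and \ $(x)[x]b\leq b\leq(x)\dia xb$;
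\item[(c)] $[x]((x)a\to b)=a\to[x]b$ \ and \ $[x](b\to(x)a)=\dia xb\to a$;
\item[(d)] $[x]((x)a\vee b)=a\vee[x]b$ \ and \ $\dia x((x)a\wedge b)=a\wedge\dia xb$;
\item[(e)] $(t/x)(x)a=a$ whenever $\FV(t)\subseteq F$. Here $(t/x):\mathbb A_{F\cup\{x\}}\to\mathbb A_F$ is the map of the family which sends $x$ to $t$ and fixes the variables in $F$.
\end{itemize}
\end{definition}

By (a) and (b), the map $(x)$ is injective, with left adjoint $\dia x$ and right adjoint $[x]$. In (c) and (d), the expression $(x)a$ does the work of the side condition $x\notin\FV(C)$. Since $a\leq b$ abbreviates $a\wedge b=a$, all the conditions are many-sorted identities. They are therefore inherited by quotients.

Fix a classical $\Sigma$-structure $M$. Let $\mathcal L(M)$ be $\mathcal L$ with the elements of $M$ added as constants, and let $D$ be the set of closed terms of $\mathcal L(M)$. Every element of $D$ is either in $M$ or of the form $\{x:A\}$. If $\alpha\in D^F$ and $\FV(E)\subseteq F$, then $E\alpha$ is the closed expression obtained by substituting $\alpha(v)$ for each $v\in F$.

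Let $\mathbb B_F$ be the RWK-algebra of all functions $D^F\to\PP$, with pointwise operations. Define
\begin{align*}
((x)a)(\alpha)&:=a(\alpha|_F),&
([x]b)(\alpha)&:=\bigwedge_{s\in D}b(\alpha[x\mapsto s]),\\
((t_F)a)(\alpha)&:=a\bigl((t_v\alpha)_{v\in F}\bigr),&
(\dia xb)(\alpha)&:=\bigvee_{s\in D}b(\alpha[x\mapsto s]).
\end{align*}
For $a,a'\in\mathbb B_F$, put
\[
d_F(a,a'):=\sup_{\alpha\in D^F}d(a(\alpha),a'(\alpha)),
\qquad a\approx_Fa'\iff d_F(a,a')<\infty.
\]
Notice that $\approx_F$ asks for one bound which works for all assignments of type $F$.

\begin{prop}\label{prop:quotient}
The algebras $\mathbb B_F$ and the maps above form a heterogeneous RWK-algebra, on which the relations $\approx_F$ form a congruence. Hence the algebras $\mathbb A_F:=\mathbb B_F/{\approx_F}$ form a heterogeneous RWK-algebra $\mathbb H_M$. In each $\mathbb A_F$ we have $\bot\neq\top$.
\end{prop}

\begin{proof}
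Conditions (a), (b) and (e) are immediate from the definitions, $D$ being nonempty. Condition (c) holds because, by residuation, $\to$ preserves meets in its second argument and turns joins in its first argument into meets. By Proposition \ref{prop:paths}, condition (d) can be checked at each $\alpha$ and $n$ separately, where it is a distributive law of the finite chain $\{0,\ldots,n\}$.

By the triangle inequality, $\approx_F$ is an equivalence relation. By Lemma \ref{lem:compare}.2,
\[
d_F(a\star b,a'\star b')\leq d_F(a,a')+d_F(b,b'),
\]
and the maps $[x]$ and $\dia x$ do not increase distances. Neither do $(x)$ and $(t_F)$, since they act by precomposition. So all operations respect $\approx$. Finally, $d(\bot,\top)=\infty$.
\end{proof}

\section{Interpretation of membership}\label{sec:member}

A \emph{valuation} is a map $e:D\times D\to\PP$. It assigns a path $\val A_e$ to each sentence $A$ of $\mathcal L(M)$ as follows:
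\begin{itemize}
\item $\val{s\in t}_e:=e(s,t)$ and $\val\bot_e:=\bot$.
\item The remaining atomic sentences have value $\top$ or $\bot$. The sentence $s=t$ has value $\top$ iff $s$ and $t$ are the same element of $D$. The sentence $U(s)$ has value $\top$ iff $s$ lies in $M$. The sentence $R(\overline s)$ has value $\top$ iff $\overline s$ lies in $M$ and $M\models R(\overline s)$.
\item $\val{A\star B}_e:=\val A_e\star\val B_e$ for $\star\in\{\wedge,\vee,\circ,\to\}$.
\item $\val{\forall xA}_e:=\bigwedge_{s\in D}\val{A[s/x]}_e$ and $\val{\exists xA}_e:=\bigvee_{s\in D}\val{A[s/x]}_e$.
\end{itemize}
The recursion is on the number of connectives and quantifiers occurring outside terms. This number is not changed by substitution.

\begin{lem}\label{lem:fix}
There is a valuation $e$ such that, for all $s$ and $\{x:A\}$ in $D$,
\[
e(s,\{x:A\})=\delay\val{A[s/x]}_e.
\]
\end{lem}

\begin{proof}
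For a valuation $e$, define $\Phi(e)$ by $\Phi(e)(s,\{x:A\}):=\delay\val{A[s/x]}_e$, and $\Phi(e)(s,t):=\bot$ for $t$ in $M$. Write $e\equiv_ne'$ if $e(s,t)\equiv_ne'(s,t)$ for all $s,t$.

Suppose that $e\equiv_ne'$. By Lemma \ref{lem:compare}.1 and induction along the recursion above, $\val B_e\equiv_n\val B_{e'}$ for every sentence $B$. Lemma \ref{lem:compare}.3 therefore gives
\begin{equation}\label{eq:contract}
e\equiv_ne'\quad\Longrightarrow\quad\Phi(e)\equiv_{n+1}\Phi(e').
\end{equation}

Take any valuation $e_0$ and put $e_{n+1}:=\Phi(e_n)$. All paths vanish at $0$, so $e_0\equiv_0e_1$. By \eqref{eq:contract}, $e_n\equiv_ne_{n+1}$ for all $n$. Define $e(s,t)(n):=e_n(s,t)(n)$. Then $e(s,t)$ agrees with the path $e_n(s,t)$ on $\{0,\ldots,n\}$, for every $n$. Hence $e$ is a valuation and $e\equiv_ne_n$. By \eqref{eq:contract} again,
\[
\Phi(e)\equiv_{n+1}\Phi(e_n)=e_{n+1}\equiv_{n+1}e
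\]
for every $n$, and so $\Phi(e)=e$.
\end{proof}

We fix such an $e$ and omit it from the notation.

\begin{definition}
For a formula $A$ of $\mathcal L$ with $\FV(A)\subseteq F$, let $\sem A_F\in\mathbb A_F$ be the $\approx_F$-class of the function $\alpha\mapsto\val{A\alpha}$. The formula $A$ is \emph{valid} if $\sem A_F=\top$.
\end{definition}

By construction, $\sem\cdot_F$ commutes with the propositional connectives. For $x\notin F$ we also have the following equalities, whenever their left-hand sides are defined and $\FV(C)\cup\FV(t)\subseteq F$:
\begin{equation}\label{eq:comm}
\begin{aligned}
\sem C_{F\cup\{x\}}&=(x)\sem C_F,&\qquad
\sem{\forall xA}_F&=[x]\sem A_{F\cup\{x\}},\\
\sem{A[t/x]}_F&=(t/x)\sem A_{F\cup\{x\}},&
\sem{\exists xA}_F&=\dia x\sem A_{F\cup\{x\}}.
\end{aligned}
\end{equation}
Indeed, these already hold for the representing functions. For substitution, the reason is that $(A[t/x])\alpha$ and $A(\alpha[x\mapsto t\alpha])$ are the same sentence.

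Since $(x)$ is an injective homomorphism, validity does not depend on the choice of $F$. Explicitly, $A$ is valid iff there is a constant $c$ such that
\begin{equation}\label{eq:valid}
n-\val{A\alpha}(n)\leq c\qquad\text{for all }\alpha\in D^F\text{ and all }n.
\end{equation}

\section{Properties}\label{sec:prop}

In this section we show that the logic, comprehension and all \L-sound flat rules are sound for this notion of validity. The main results then follow.

\subsection{Soundness}

\begin{prop}\label{prop:sound}
The axioms of $\RWKQ$ and all instances of $\Comp$ are valid. Modus ponens, adjunction and generalization preserve validity.
\end{prop}

\begin{proof}
Given an axiom, let $F$ contain the free variables of the axiom and of the terms displayed in it. After renaming, we may assume that the displayed variable $x$ is not in $F$. Recall that $a\to b=\top$ iff $a\leq b$.

Axioms 1--4, 7 and 8 are valid because $\mathbb A_F$ is an RWK-algebra. For axioms 5, let $b:=\sem A_{F\cup\{x\}}$. Applying the homomorphism $(t/x)$ to the inequalities in (b), and using (e), we get
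\[
[x]b\leq(t/x)b\leq\dia xb.
\]
By \eqref{eq:comm}, this is the validity of the first two axioms of the group. The other two follow from (c) and \eqref{eq:comm}, and axioms 9 follow from (d) and \eqref{eq:comm}.

Every closed instance of axioms 6 has value $\top$ in $\PP$. This is clear for $t=t$. For the second axiom, either the antecedent $s=t$ has value $\bot$, or $A[s/x]$ and $A[t/x]$ have become the same sentence.

Now consider an instance of $\Comp$. By Lemma \ref{lem:fix}, for every $\alpha\in D^F$,
\[
\val{(t\in\{x:A\})\alpha}=\delay\val{(A[t/x])\alpha}.
\]
By Lemma \ref{lem:compare}.3, the functions representing the two sides of the instance are at distance at most $1$. Hence $\sem{t\in\{x:A\}}_F=\sem{A[t/x]}_F$, and the instance is valid.

For modus ponens and adjunction, take $F$ containing the free variables of both premises. In $\mathbb A_F$, if $a=\top$ and $a\to b=\top$ then $b=\top$, and $\top\wedge\top=\top$. Generalization preserves validity by \eqref{eq:comm}, since $[x]\top=[x](x)\top=\top$.
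\end{proof}

Unlike identities, rules need not be inherited by quotients. For flat rules we therefore need an estimate showing that small errors in the premises cause a small error in the conclusion. We use Farkas' lemma \cite[Chapter 7]{Schrijver}: if a real linear form $\ell_0$ is nonnegative wherever the linear forms $\ell_1,\ldots,\ell_k$ are all nonnegative, then $\ell_0$ is a linear combination of $\ell_1,\ldots,\ell_k$ with nonnegative coefficients.

\begin{lem}\label{lem:farkas}
For every \L-sound flat rule $S_1,\ldots,S_l\,/\,S_0$ there is a constant $K$ with the following property. If $c,u\geq0$, $\overline a\in[0,u]^m$ and $S_j(\overline a,u)\geq-c$ for $1\leq j\leq l$, then $S_0(\overline a,u)\geq-Kc$.
\end{lem}

\begin{proof}
Consider the linear forms $0$, $u$, $a_i$ and $u-a_i$, for $1\leq i\leq m$. For each listing of these forms which begins with $0$ and ends with $u$, take the polyhedral cone on which they are nondecreasing in that order. There are finitely many such cones, and their union is the set of all $(\overline a,u)$ with $u\geq 0$ and $\overline a\in[0,u]^m$.

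Fix one cone. By induction, each flat formula coincides on it with one of the listed forms. Hence each $S_j$ coincides on it with a linear form. At every point of the cone, $S_1,\ldots,S_l\geq0$ implies $S_0\geq0$. For $u>0$ this follows from \L-soundness by dividing by $u$, and the only point with $u=0$ is the origin.

By Farkas' lemma, the linear form of $S_0$ is a nonnegative combination of those of $S_1,\ldots,S_l$ and of the forms defining the cone. So there are $\lambda_j\geq0$ with $S_0\geq\sum_j\lambda_jS_j$ on the cone. Let $K$ be the largest of the sums $\sum_j\lambda_j$ over all the cones.
\end{proof}

\begin{prop}\label{prop:rules}
Every instance of an \L-sound flat rule preserves validity.
\end{prop}

\begin{proof}
Let the instance substitute $E_i$ for $p_i$, and let $F$ contain the free variables of all the $E_i$. For $\alpha\in D^F$ and $n\in\mathbb N$, put
\[
\overline a_{\alpha,n}:=\bigl(\val{E_1\alpha}(n),\ldots,\val{E_m\alpha}(n)\bigr)\in[0,n]^m.
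\]
The connectives of flat formulas are computed pointwise in $\PP$. Hence, by \eqref{eq:sequent} and \eqref{eq:valid}, the instance of a flat sequent $S$ is valid iff the numbers $S(\overline a_{\alpha,n},n)$ have a lower bound independent of $\alpha$ and $n$. By Lemma \ref{lem:farkas}, if this holds for all the premises, then it holds for the conclusion.
\end{proof}

\subsection{Consistency}

Let $\mathcal R_{\text{\L}}$ be the set of all \L-sound flat rules. It contains, for example,
\[
\frac{}{p\wedge\neg p\vdash q\vee\neg q}
\qquad\text{and}\qquad
\frac{p,p\vdash r\qquad q,q\vdash r}{p,q\vdash r}.
\]

\begin{thm}\label{thm:consistency}
The system $\RWKQ+\mathcal R_{\text{\rm\L}}+\Comp$ is consistent. In particular, unrestricted comprehension is consistent over $\RWKQ$ and over $\RWQ$.
\end{thm}

\begin{proof}
Take any $\Sigma$-structure $M$. By Propositions \ref{prop:sound} and \ref{prop:rules}, every derivable formula is valid. By Proposition \ref{prop:quotient}, $\bot$ is not.
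\end{proof}

\subsection{Conservativity}

The same model shows that naive sets can be added on top of any classical theory. Call a formula \emph{classical} if it contains neither $\in$, nor $\circ$, nor abstraction terms. For a classical $\Sigma$-sentence $B$, let $B^U$ be its relativization to $U$. For a set $T$ of such sentences, let $T^U$ consist of the relativizations of the members of $T$, the sentence $\exists xU(x)$, and all classical formulas which are valid in classical logic.

\begin{thm}
For every classical $\Sigma$-sentence $B$, the system
\[
\RWKQ+\mathcal R_{\text{\rm\L}}+\Comp+T^U
\]
derives $B^U$ if and only if $B$ is a classical consequence of $T$.
\end{thm}

\begin{proof}
If $B$ follows from $T$, then it follows from finitely many $B_1,\ldots,B_k\in T$. The formula $\exists xU(x)\wedge B_1^U\wedge\cdots\wedge B_k^U\to B^U$ then belongs to $T^U$, and $B^U$ is derivable.

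Conversely, let $M$ be a model of $T$ in which $B$ fails. The set $\{\bot,\top\}\subseteq\PP$ is closed under $\to$ and under all meets and joins, and these operations are the Boolean ones on it. So each closed instance of a classical formula receives its ordinary truth value in the classical structure on $D$ given by the atomic clauses of Section \ref{sec:member}. In that structure, $U$ defines $M$. Hence all members of $T^U$ are valid, whereas $\val{B^U}=\bot$. By Propositions \ref{prop:sound} and \ref{prop:rules}, $B^U$ is not derivable.
\end{proof}

\subsection{Classification of structural rules}

We now show that no further positive flat rule can be added, even over the weakest of our logics. The argument for this direction is a variant of Moh's extension of Curry's paradox \cite{Moh}.

\begin{thm}\label{thm:classification}
Let $\mathcal R$ be a set of positive flat rules, for instance a set of single-conclusion structural rules. The following are equivalent:
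\begin{enumerate}
\item every rule in $\mathcal R$ is \L-sound;
\item $\RWKQ+\mathcal R+\Comp$ is consistent;
\item $\BCKQ+\mathcal R+\Comp$ is consistent.
\end{enumerate}
\end{thm}

\begin{proof}
Item 1 implies item 2 by Theorem \ref{thm:consistency}, and item 2 trivially implies item 3.

Suppose that some rule $S_1,\ldots,S_l\,/\,S_0$ in $\mathcal R$ is not \L-sound. On one of the cones in the proof of Lemma \ref{lem:farkas}, the conditions $u=1$, $S_1,\ldots,S_l\geq0$ and $S_0<0$ have a solution. Together with the inequalities defining the cone, they form a linear system with rational coefficients, so there is a rational solution $\overline a$. Write $a_i=1-b_i/q$, with integers $q\geq2$ and $0\leq b_i\leq q$.

We argue in $\BCKQ+\mathcal R+\Comp$. Let $w:=\{x:(x\in x)^{q-1}\to\bot\}$, and let $C$ be the sentence $w\in w$. Comprehension gives
\begin{equation}\label{eq:curry}
C\leftrightarrow(C^{q-1}\to\bot).
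\end{equation}
Hence $C^q\leftrightarrow\bot$ is derivable. By weakening, so is $C^i\to C^j$ whenever $i\geq j$. It follows that $C^i\wedge C^j$ is provably equivalent to $C^{\max(i,j)}$, and $C^i\vee C^j$ to $C^{\min(i,j)}$.

Substitute $C^{b_i}$ for each $p_i$. By induction, a flat formula built without $\neg$ whose value at $(\overline a,1)$ is $1-b/q$ becomes provably equivalent to $C^b$. Consequently, each sequent $S$ of the rule becomes provably equivalent to a formula
\[
C^i\to C^j\qquad\text{with }j\leq q\text{ and }i-j=q\cdot S(\overline a,1).
\]
For the premises we have $i\geq j$, so their instances are derivable. The rule then yields $C^i\to C^j$ for some $i<j\leq q$, and hence $C^i\to C^{i+1}$. Multiplying both sides by $C^{q-1-i}$ gives $C^{q-1}\to C^q$, and so $C^{q-1}\to\bot$. By \eqref{eq:curry} we obtain $C$, then $C^{q-1}$, and finally $\bot$. Thus item 3 fails.
\end{proof}

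In particular, positive flat rules which are separately consistent with comprehension are jointly consistent with it. Whether a given such rule is consistent with comprehension is decidable, since \L-soundness is a sentence of linear real arithmetic.

\section{Conclusions and further directions}\label{sec:concl}

\paragraph{Contributions.}
We have shown that distribution, both for the lattice connectives and for the quantifiers, can be added to Grishin's set theory without loss of consistency. The resulting theory is conservative over any classical theory of urelements. It tolerates a greatest set of single-conclusion structural rules, namely those sound in \L ukasiewicz logic. The multi-type language of \cite{BGKMPT} is used to state Proposition \ref{prop:quotient}, where an approximate solution of the comprehension equations becomes an exact one in a quotient taken type by type.

\paragraph{Limits.}
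Our theorems concern comprehension without extensionality. Over $\RWKQ$ this restriction is necessary, because the extensionality axiom is already inconsistent with Grishin's theory \cite{Grishin}.

The construction also gives no consistency result for logics with the prelinearity axiom $(A\to B)\vee(B\to A)$, such as \L ukasiewicz logic itself. To see this, take a path $f$ for which $2f(n)-n$ is unbounded both above and below. Then $n-(f\to\neg f)(n)$ and $n-(\neg f\to f)(n)$ both tend to infinity, so $\mathbb H_M$ is not prelinear.

\paragraph{Further structural rules.}
A display calculus for $\RWKQ$ has structural counterparts of both $\circ$ and $\wedge$, and a multi-type one has structural quantifiers as well. Rules which nest these connectives need not be flat, and Theorem \ref{thm:classification} does not classify them. We also leave open whether the path model can be extended to the light exponentials of \cite{Girard,Terui04} in a nondegenerate way.

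\end{document}
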